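\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\rootl}{\mathsf{Q}}
\newcommand{\cg}{{c_{\mathrm{gen}}}}
\newcommand{\Gu}{\mathrm{G}^{\mathrm{up}}}
\newcommand{\Gl}{\mathrm{G}^{\mathrm{low}}}
\newcommand{\UA}{U^-_{\A}(\g)}
\newcommand{\Gro}[1]{\mathrm{K}\bigl(#1\bigr)}
\newcommand{\proj}{\mbox{-}\mathrm{proj}}
\newcommand{\gmod}{\mbox{-}\mathrm{gmod}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
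\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Parameters of quiver Hecke algebras]
{Projective modules and parameters of quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashiwara proved that if the simple modules over the quiver Hecke
algebras give the upper global basis at one parameter, then they do so
at the generic parameter. We give a simpler proof by passing to
projective modules. These deform because idempotents lift, and they
remain indecomposable because the lower global basis is almost
orthonormal.
\end{abstract}

\maketitle

\section{Introduction}

The link between Hecke algebras and global bases goes back to the
conjecture of Lascoux--Leclerc--Thibon (\cite{LLT}) and its proof by
Ariki (\cite{Ar}). For the quantum group of an arbitrary symmetrizable
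generalized Cartan matrix $A$, the role of Hecke algebras is played by
the quiver Hecke algebras $R(\beta)$ of Khovanov--Lauda and Rouquier
(\cite{KL09,KL11,R08}). Their projective modules categorify the integral
form $\UA$, and their finite-dimensional modules categorify its dual.

The algebra $R(\beta)$ depends on a parameter, and so do the classes of
its simple modules. For symmetric $A$, Varagnolo--Vasserot (\cite{VV})
and Rouquier (\cite{R12}) found a parameter $c_0$ at which these classes
form the upper global basis. Kashiwara (\cite[Theorem 3.2]{K12}) then
showed, for every symmetrizable $A$, that if some parameter $c_0$ has
this property, then the generic parameter has it too.

His proof, the only one we know, constructs lattices in the generic
simple modules over a discrete valuation ring. The lattices are built by
induction on the weight, as quotients of induced lattices. The
composition factors of their reductions are then controlled by degree
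estimates for the action of the $q$-boson operators on the upper global
basis, combined with the compatibility of reduction and duality.

The aim of this note is to prove the same theorem from two observations
about projective modules.
\begin{enumerate}[(1)]
\item The class of a projective module at any parameter is also the
class of a projective module at the generic parameter, since idempotents
lift.
\item A projective module whose class lies in the lower global basis is
indecomposable, since its endomorphism algebra is one-dimensional.
\end{enumerate}
The construction of lattices, the reduction map, the induction functors
and the degree estimates all drop out. Each weight is treated on its
own, so the hypothesis on $c_0$ is needed only in that weight. No result
of \cite{K12} is used.

Both observations have precedents. Lifting idempotents is a classical
tool of modular representation theory; Jensen--Williamson
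(\cite[\S4]{JW}) use it in a similar way to compare the $p$-canonical
and Kazhdan--Lusztig bases. Observation (2) was made by Khovanov--Lauda
for tight monomials (\cite[Proposition 3.22]{KL09}), and it underlies
Webster's treatment of canonical bases through mixed categories
(\cite[\S1]{W}). Our contribution is to notice that together they give
Kashiwara's theorem.

\section{Background on global bases and quiver Hecke algebras}

\subsection{Global bases}
Let $A=(a_{i,j})_{i,j\in I}$ be a symmetrizable generalized Cartan
matrix with $I$ finite. Choose positive integers $d_i$ making
$(\alpha_i|\alpha_j)=d_ia_{i,j}$ symmetric. We write
$\rootl^+=\bigoplus_i\Z_{\ge0}\alpha_i$, $\A=\Z[q,q^{-1}]$,
$q_i=q^{d_i}$ and
$[m]_i!=\prod_{k=1}^m(q_i^k-q_i^{-k})/(q_i-q_i^{-1})$.

Let $U_q^-(\g)$ be the negative half of the quantum group, with
generators $f_i$. Its $\A$-subalgebra generated by the $f_i^m/[m]_i!$ is
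denoted by $\UA$. Let $\UA^*$ be the direct sum of the $\A$-duals of the
weight spaces, and let $e_i$ act on it as the transpose of left
multiplication by $f_i$. The bar involution of $U_q^-(\g)$ is the ring
automorphism that fixes each $f_i$ and inverts $q$.

We use Lusztig's nondegenerate symmetric bilinear form on $U_q^-(\g)$.
It is determined by
\[
(1,1)=1,\qquad (f_iu,v)=(1-q_i^2)^{-1}(u,e_i'v),
\]
where $e_i'1=0$ and $e_i'(f_jv)=q_i^{-a_{i,j}}f_je_i'v+\delta_{i,j}v$.
Its values are expanded as Laurent series in $q$.

Let $B=\bigsqcup_{\beta\in\rootl^+}B_{-\beta}$ be the crystal of
$U_q^-(\g)$, with its usual maps $\te_i$, $\tf_i$ and $\eps_i$. Each
$B_{-\beta}$ is finite, $B_0$ has one element, and every $b\notin B_0$
has $\eps_i(b)>0$ for some $i$. The {\em lower global basis}
$\{\Gl(b)\}_{b\in B}$ is an $\A$-basis of $\UA$, and the {\em upper
global basis} $\{\Gu(b)\}_{b\in B}$ is the dual basis of $\UA^*$
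(\cite{K91,K93}). All we need to know about them is
\begin{equation}\label{eq:norm}
\overline{\Gl(b)}=\Gl(b),\qquad
\bigl(\Gl(b),\Gl(b)\bigr)\in1+q\Z[[q]].
\end{equation}
This holds for every symmetrizable $A$; see \cite{K91} or
\cite[Theorem 14.2.3]{Lus}, where $v=q^{-1}$.

\subsection{Quiver Hecke algebras}
Put $Q_{i,i}=0$, and for $i\ne j$ put
\[
Q_{i,j}(u,v)=\sum_{\substack{p,r\ge0\\ d_ip+d_jr=-d_ia_{i,j}}}
t_{i,j;p,r}\,u^pv^r,
\]
with indeterminates $t_{i,j;p,r}=t_{j,i;r,p}$. Let $\kk(A)$ be the
polynomial ring over $\Z$ in these indeterminates, with the
$t_{i,j;-a_{i,j},0}$ inverted. It is a regular noetherian domain. The
space of parameters is $X(A)=\Spec\kk(A)$. We write $\cg$ for its
generic point and $\kk(x)$ for the residue field at a point $x$.

For $\beta\in\rootl^+$ of height $n$, let $I^\beta$ be the set of
$\nu\in I^n$ with $\sum_k\alpha_{\nu_k}=\beta$. The {\em quiver Hecke
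algebra} $R(\beta)$ is generated over $\kk(A)$ by orthogonal idempotents
$e(\nu)$ ($\nu\in I^\beta$) with sum $1$, by elements $x_1,\dots,x_n$
commuting with one another and with the $e(\nu)$, and by
$\tau_1,\dots,\tau_{n-1}$. With $s_k=(k,k+1)$, the other relations are
\begin{gather*}
\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad
\tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
\tau_k^2e(\nu)=Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
(\tau_kx_l-x_{s_k(l)}\tau_k)e(\nu)
=\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),\\
\begin{aligned}
&(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)\\
&\qquad=\delta_{\nu_k,\nu_{k+2}}
\frac{Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})
-Q_{\nu_k,\nu_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}\,e(\nu).
\end{aligned}
\end{gather*}
The elements $e(\nu)$, $x_ke(\nu)$ and $\tau_ke(\nu)$ have degrees $0$,
$2d_{\nu_k}$ and $-(\alpha_{\nu_k}|\alpha_{\nu_{k+1}})$. Choose a
reduced word for each $w\in S_n$ to define $\tau_w$. Then the elements
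$\tau_wx_1^{m_1}\cdots x_n^{m_n}e(\nu)$ form a $\kk(A)$-basis
(\cite[Theorem 3.7]{R08}). In particular, {\em every homogeneous
component of $R(\beta)$ is free of finite rank over $\kk(A)$}.

For a commutative $\kk(A)$-algebra $\kk$ we put
$R(\beta)_\kk=\kk\otimes_{\kk(A)}R(\beta)$, and we abbreviate
$R(\beta)_{\kk(x)}$ to $R(\beta)_x$. Modules are graded and finitely
generated, homomorphisms preserve degrees, and $(qM)_d=M_{d-1}$. If
$\kk$ is a field, $R(\beta)_\kk\proj$ and $R(\beta)_\kk\gmod$ denote the
categories of projective and of finite-dimensional modules. We set
$\dim_qM=\sum_d(\dim M_d)q^d$ and
$\ch M=\bigl(\dim_qe(\nu)M\bigr)_{\nu\in I^\beta}$. Finally, put
$f_\nu=f_{\nu_n}\cdots f_{\nu_1}$. These elements span
$U_q^-(\g)_{-\beta}$ over $\Q(q)$.

The next two statements are the standard foundations of the subject and
hold at every parameter. For a treatment with arbitrary polynomials
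$Q_{i,j}$, see \cite{KOP}.

\begin{Thm}[\cite{KL09,KL11}]
Let $\kk$ be a field over $\kk(A)$. There is an $\A$-linear isomorphism
$\bigoplus_\beta\Gro{R(\beta)_\kk\proj}\simeq\UA$ which sends
$[R(\beta)_\kk e(\nu)]$ to $f_\nu$ and under which
\begin{equation}\label{eq:hom}
\sum_{d\in\Z}q^d\dim\Hom(q^dP,P')=\bigl(\overline{[P]},[P']\bigr).
\end{equation}
Its transpose is an isomorphism
$\bigoplus_\beta\Gro{R(\beta)_\kk\gmod}\simeq\UA^*$, given by
\begin{equation}\label{eq:ch}
\langle f_\nu,[M]\rangle=\dim_qe(\nu)M.
\end{equation}
\end{Thm}

We regard all classes as elements of $\UA$ or $\UA^*$. They are
unchanged by extension of the field. By \eqref{eq:ch}, two
finite-dimensional modules, possibly at different parameters, have the
same class if and only if they have the same character. Our order of the
factors in $f_\nu$ gives the identification used in \cite{K12}.
Khovanov--Lauda use the reverse order, which makes no difference because
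reversal preserves the form and commutes with the bar involution.

The antiautomorphism fixing the generators defines a duality on
$R(\beta)_x\gmod$. The self-dual simple modules carry a crystal
structure isomorphic to $B$ (\cite{LV}). Let $L_x(b)$ be the one
labelled by $b\in B_{-\beta}$, and let $P_x(b)$ be its projective cover.

\begin{Prop}[{\cite[\S\S2.5, 3.2]{KL09}, \cite{LV}}]\label{prop:std}
Let $x\in X(A)$.
\begin{enumerate}[{\rm(i)}]
\item The bases $\{[P_x(b)]\}_{b\in B}$ of $\UA$ and
$\{[L_x(b)]\}_{b\in B}$ of $\UA^*$ are dual to each other.
\item The $L_x(b)$ are absolutely simple. For any field
$K\supset\kk(x)$, the indecomposable projective $R(\beta)_K$-modules are
the $q^rK\otimes_{\kk(x)}P_x(b)$ with $r\in\Z$ and $b\in B_{-\beta}$.
\item The largest $m$ with $e_i^m[L_x(b)]\ne0$ is $m=\eps_i(b)$, and for
this $m$ we have $e_i^m[L_x(b)]=[m]_i!\,[L_x(\te_i^mb)]$.
\end{enumerate}
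\end{Prop}

It follows that the label of a simple module can be read from its class.
This is the familiar extremal word argument (cf.\ \cite[\S2]{Kl}).

\begin{Lem}\label{lem:label}
If $[L_x(b)]=q^r[L_y(b')]$ for some $x,y\in X(A)$, then $b=b'$ and
$r=0$.
\end{Lem}

\begin{proof}
The elements $b$ and $b'$ have the same weight, and the case of weight
$0$ is clear. Otherwise choose $i$ with $m=\eps_i(b)>0$. By (iii) above,
$\eps_i(b')=m$ and $[L_x(\te_i^mb)]=q^r[L_y(\te_i^mb')]$. Induction on
the height gives $r=0$ and $\te_i^mb=\te_i^mb'$. Now apply $\tf_i^m$.
\end{proof}

\section{Main results}

\subsection{}
We first move projective modules to the generic point.

\begin{Prop}\label{prop:lift}
For any $x\in X(A)$ and any projective $R(\beta)_x$-module $P$, there is
a projective $R(\beta)_\cg$-module with the same class as $P$.
\end{Prop}

\begin{proof}
By the Krull--Schmidt theorem, $P$ is a direct sum of shifts of summands
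of $R(\beta)_x$. So we may assume that $P=R(\beta)_x\pi$ for an
idempotent $\pi$ of degree $0$.

Let $\CO$ be the completed local ring of $X(A)$ at $x$. It is regular,
hence a domain, and its fraction field $K$ contains $\kk(\cg)$. The
degree $0$ part of $R(\beta)_\CO$ is finite over the complete ring
$\CO$, so $\pi$ lifts to an idempotent $\tilde\pi$ in it: take any lift
and iterate $a\mapsto3a^2-2a^3$ (cf.\ \cite[(21.34)]{Lam}). Put
$P'=R(\beta)_K\tilde\pi$.

Each homogeneous component of $e(\nu)R(\beta)_\CO\tilde\pi$ is a direct
summand of a free $\CO$-module of finite rank, and is therefore free.
Computing its rank over $K$ and over $\kk(x)$, and using \eqref{eq:hom},
we get
\[
(f_\nu,[P'])=\dim_qe(\nu)P'=\dim_qe(\nu)P=(f_\nu,[P])
\qquad(\nu\in I^\beta).
\]
The form is nondegenerate, so $[P']=[P]$. By
Proposition~\ref{prop:std}\,(ii), $P'$ is defined over $\kk(\cg)$.
\end{proof}

\subsection{}
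For $b\in B$, put
\[
U_b=\{x\in X(A)\mid\ch L_x(b)=\ch L_\cg(b)\}.
\]
By \eqref{eq:ch}, this is the set of $x$ with $[L_x(b)]=[L_\cg(b)]$.
The following statement, taken for all $\beta$, gives Kashiwara's
theorem \cite[Theorem 3.2]{K12}.

\begin{Thm}\label{th:main}
Let $\beta\in\rootl^+$, and suppose that $c_0\in X(A)$ satisfies
$[L_{c_0}(b)]=\Gu(b)$ for all $b\in B_{-\beta}$. Then for every
$b\in B_{-\beta}$ we have $c_0\in U_b$, and $[L_x(b)]=\Gu(b)$ for all
$x\in U_b$, in particular for $x=\cg$.
\end{Thm}

\begin{proof}
Let $b\in B_{-\beta}$. Passing to dual bases in the hypothesis gives
$[P_{c_0}(b)]=\Gl(b)$. By Proposition~\ref{prop:lift}, there is a
projective $R(\beta)_\cg$-module $P$ with $[P]=\Gl(b)$. By
\eqref{eq:hom} and \eqref{eq:norm},
\[
\dim\End(P)=\text{the constant term of }\bigl(\Gl(b),\Gl(b)\bigr)=1.
\]
Hence $P$ is indecomposable, and $\Gl(b)=q^{r_b}[P_\cg(b')]$ for some
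$r_b\in\Z$ and $b'\in B_{-\beta}$.

The $\Gl(b)$ are linearly independent, so $b\mapsto b'$ is a permutation
of $B_{-\beta}$. Passing to dual bases again, we obtain
\[
[L_{c_0}(b)]=\Gu(b)=q^{-r_b}[L_\cg(b')].
\]
Lemma~\ref{lem:label} shows that $b'=b$ and $r_b=0$. Thus
$[L_{c_0}(b)]=\Gu(b)=[L_\cg(b)]$, which gives both assertions.
\end{proof}

In particular, any specialization of $L_\cg(b)$ at $c_0$ has the
character of $L_{c_0}(b)$, and so is simple. When $A$ is symmetric, the
hypothesis holds for all $\beta$ at a point of characteristic $0$ with
$Q_{i,j}(u,v)=\pm(u-v)^{-a_{i,j}}$ for $i\ne j$ (\cite{VV,R12}). In that
case the generic simple modules therefore give the upper global basis.

\begin{Exam}
Without the condition on the norm in \eqref{eq:norm}, an indecomposable
projective module can split at the generic point. Here is
\cite[Example 3.3]{K12} seen from the projective side. In type
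$A_1^{(1)}$, let $a$ be the coefficient of $uv$ in $Q_{0,1}(u,v)$, and
take $\beta=2\alpha_0+2\alpha_1$ and $\nu=(0,1,0,1)$. The degree $0$
part of $e(\nu)R(\beta)e(\nu)$ has the basis $e(\nu)$,
$s=\tau_2\tau_1\tau_3\tau_2e(\nu)$, so $(f_\nu,f_\nu)$ has constant term
$2$. The relations give
\[
s^2=\tau_2\tau_1\tau_3\,Q_{0,1}(x_2,x_3)\,\tau_1\tau_3\tau_2e(\nu)=-as.
\]
Hence $R(\beta)_xe(\nu)$ is indecomposable exactly when $a$ vanishes at
$x$.
\end{Exam}

\begin{Rem}
In a separate proposition (\cite[Proposition 3.1]{K12}), Kashiwara shows
that $U_b$ is Zariski open and that the $L_x(b)$ form a vector bundle on
it. Neither fact is needed above, but the openness can also be obtained
by lifting idempotents, as follows.

Let $b\in B_{-\beta}$, and let $Y$ be the scheme of idempotents of
degree $0$ in $R(\beta)$. It is a closed subscheme of an affine space
over $X(A)$. Idempotents lift modulo nilpotent ideals, so $Y\to X(A)$ is
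smooth, hence open (\cite[2.4.6, 17.5.1]{EGA}). If $\pi$ is the
universal idempotent, the homogeneous components of $e(\nu)R(\beta)\pi$
are vector bundles on $Y$. So the class of the projective module
attached to a point of $Y$ is locally constant on $Y$. In view of
Proposition~\ref{prop:std}\,(ii), each $x\in X(A)$ thus has an open
neighborhood $V$ such that the finitely many classes $[P_x(b')]$,
$b'\in B_{-\beta}$, are classes of projective $R(\beta)_y$-modules for
all $y\in V$.

Now transpose this statement and Proposition~\ref{prop:lift}. For
$y\in V$, we find that $[L_\cg(b)]$ is a sum of classes of simple
$R(\beta)_y$-modules, each of which is a nonempty sum of classes of
simple $R(\beta)_x$-modules. If $x\in U_b$, there is only one term in
all. Then $[L_\cg(b)]=q^r[L_y(b')]$ for some $r$ and $b'$, and
Lemma~\ref{lem:label} gives $y\in U_b$.
\end{Rem}

\end{document}
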